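\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bP}{{\mathbb P}}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Jacobians dominated by hyperelliptic Jacobians]
{Rational normal curves and Jacobians dominated by hyperelliptic Jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Beorchia, Pirola and Zucconi: for
$g\geq 6$, a $(2g-1)$-dimensional closed irreducible subvariety of $\cM_g$
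whose generic Jacobian is a quotient of a hyperelliptic Jacobian is the
hyperelliptic locus. A determinant shows that any other such subvariety would
have a rational normal curve of tangent directions of rank one. An intersection
number on the trigonal scroll shows that there is no such curve. With an
additional count of parameters the proof also covers $g=5$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\cM_g$ be the moduli space of smooth complex curves of genus $g$, and let
$\cH_g\subset\cM_g$ be the hyperelliptic locus. The purpose of this note is to
give a simple proof of the following result of Beorchia, Pirola and Zucconi
\cite[Theorem 0.1]{BPZ}.

\begin{theorem}\label{main}
Let $g\geq 6$ and let $\cY\subset\cM_g$ be a closed irreducible subvariety of
dimension $2g-1$. Then $\cY=\cH_g$ if and only if for a very general
$[C]\in\cY$ there are a hyperelliptic curve $D$, of any genus, and a surjection
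$J(D)\twoheadrightarrow J(C)$.
\end{theorem}

The known proof is spread over two papers. Suppose that $\cY\neq\cH_g$. Naranjo
and Pirola \cite[Theorem 1.6]{NP} use the adjoint forms of \cite{CP} to produce
a rational curve $Z$ in the canonical space $\bP^{g-1}$ of $C$, whose points are
tangent directions to $\cY$ with infinitesimal variation of Hodge structure of
rank one. From \cite{Gri} and a theorem on deformations of plane quintics
\cite{FNP} they deduce that $C$ is trigonal. Then \cite{BPZ} studies all the
trigonal deformations of rank one, by means of a Gaussian lemma, vanishing
theorems and an analysis of linear systems in four cases, depending on the genus
and on the Maroni degree.

We keep this plan and the curve $Z$. The new point is that the degree of $Z$ can
be computed, and is as small as possible. By a \emph{rational normal curve} we
mean an irreducible nondegenerate curve of degree $g-1$ in $\bP^{g-1}$.

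\begin{theorem}\label{rnc}
Let $\cC$ and $\cD$ be families of smooth curves over a smooth variety $\cU$ of
dimension $2g-1$, and let $\varphi\colon\cJ\cD\to\cJ\cC$ be a surjective
homomorphism of their relative Jacobians. Assume that at the point $u\in\cU$ the
fibre $D$ of $\cD$ is hyperelliptic, the fibre $C$ of $\cC$ is non-hyperelliptic
of genus $g$, and the Kodaira--Spencer map of $\cC$ is injective, with image
$T\subset H^1(C,T_C)$. Then there is a rational normal curve
$Z\subset\bP^{g-1}$ lying on every quadric $Q$ such that
$Q_{|C}\in H^0(C,\omega_C^{\otimes 2})$ is orthogonal to $T$.
\end{theorem}

Knowing the degree, we exclude plane quintics by parity. Trigonal curves are
excluded by the following statement.

\begin{theorem}\label{nornc}
Let $C\subset\bP^{g-1}$ be a canonical trigonal curve of genus $g\geq 6$, and
let $\rho\subset C$ be the ramification scheme of the triple cover
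$C\to\bP^1$. No rational normal curve lies on all the quadrics containing
$\rho$.
\end{theorem}

Theorem \ref{nornc} is proved in Section \ref{polars} by differentiating the
equation of $C$ on its scroll. Theorems \ref{rnc} and \ref{main} are proved in
Section \ref{families}. Apart from standard deformation theory we use only
classical facts: the theorems of Noether and of Babbage--Enriques--Petri, the
equation of a trigonal curve, and the degree of a Chow form. No theorem of
\cite{BPZ}, \cite{NP}, \cite{CP} or \cite{FNP} is needed. In Subsection
\ref{five} we add the case $g=5$. Only partial computations for it are mentioned
in \cite{BPZ}, and we have not found it elsewhere.

Several ideas come from the earlier proof. The comparison of two divisors in a
Grassmannian of pencils, and the way it yields deformations of rank one, are due
to Naranjo and Pirola \cite[Sections 3 and 4]{NP}. They compare the supports of
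these divisors; we also compare their degrees, and we replace adjoint forms by a
remark on binary forms. The use of the quadrics through $\rho$ is taken from
\cite{BPZ}, where one of the two derivatives that we use is written down for
$g=7$ (see Remark \ref{compare}). Explicit equations of trigonal curves of genus
$5$, $6$ and $7$ also appear, for another problem on deformations of rank one,
in \cite[Section 10]{CFP}.

\medskip
\noindent{\bf 2020 Mathematics Subject Classification: 14H40, 14H10, 14D07.}

\section{A lemma on binary forms}

Let $C$ be a smooth curve. By Serre duality a class $\xi\in H^1(C,T_C)$ is a
linear functional $\langle\xi,-\rangle$ on $H^0(C,\omega_C^{\otimes 2})$. We say
that $\xi$ \emph{kills} $\alpha\in H^0(C,\omega_C)$ if the cup product
$\xi\cdot\alpha\in H^1(C,\cO_C)$ is zero, that is, if
$\langle\xi,\alpha\beta\rangle=0$ for all $\beta\in H^0(C,\omega_C)$.

Write $P_d=H^0(\bP^1,\cO(d))$ for the space of binary forms of degree $d$. If
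$D$ is hyperelliptic of genus $d+1$, then $\omega_D$ is the pull-back of
$\cO(d)$ under the double cover. This identifies $H^0(D,\omega_D)$ with $P_d$,
and $P_{2d}$ with a subspace of $H^0(D,\omega_D^{\otimes 2})$, compatibly with
products.

\begin{lemma}\label{gcd}
If $\xi\in H^1(D,T_D)$ kills two nonzero forms $\alpha,\beta\in P_d$, then it
kills every $\gamma\in P_d$ which is divisible by $h=\gcd(\alpha,\beta)$.
\end{lemma}

\begin{proof}
Let $e=\deg h$. Since $\alpha P_d\cap\beta P_d=(\alpha\beta/h)P_e$, the subspace
$\alpha P_d+\beta P_d$ of $hP_{2d-e}$ has dimension $2(d+1)-(e+1)=2d-e+1$. It is
therefore all of $hP_{2d-e}$. Thus $\xi$ vanishes on $hP_{2d-e}$, which contains
$\gamma P_d$.
\end{proof}

\section{Trigonal curves and their polars}\label{polars}

Let $C\subset\bP^{g-1}$ be a non-hyperelliptic canonical curve. Noether's
theorem says that $\Sym^2H^0(C,\omega_C)\to H^0(C,\omega_C^{\otimes 2})$ is
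surjective. Let $g\geq 5$ and let $S$ be the intersection of the quadrics
containing $C$. The Babbage--Enriques--Petri theorem says that $S=C$ with two
exceptions: if $C$ is a plane quintic, then $g=6$ and $S$ is a Veronese surface;
if $C$ is trigonal, then $S$ is a smooth rational normal scroll whose ruling
induces the triple cover $f\colon C\to\bP^1$. See
\cite[Chapter III, \S\S 2--3]{ACGH}.

In this section $C$ is trigonal. We recall its equation on $S$ (see
\cite[Section 6]{Sch} or \cite[Chapter 2]{Reid}). We have
$S=\bP(\cO(k)\oplus\cO(m))$ with $1\leq k\leq m$ and $k+m=g-2$, where $k$ is the
Maroni degree. The hyperplane class $H$ and the class $R$ of a line of the
ruling generate the Picard group of $S$, and
$$
H^2=g-2,\qquad H\cdot R=1,\qquad R^2=0,\qquad C\sim 3H-(g-4)R.
$$
There are sections $x\in H^0(S,H-kR)$ and $y\in H^0(S,H-mR)$ which are
homogeneous coordinates on each line of the ruling, and $C$ is defined by a
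cubic
$$
F=a_0x^3+a_1x^2y+a_2xy^2+a_3y^3,
$$
where the $a_i$ are binary forms on the base $\bP^1$. The partial derivatives of
$F$, or \emph{polars}, are sections
\begin{equation}\label{classes}
F_x\in H^0(S,2H-(m-2)R),\qquad F_y\in H^0(S,2H-(k-2)R).
\end{equation}

The ramification scheme $\rho$ enters through the following standard fact
(compare \cite[Lemma 3.3]{BPZ}).

\begin{lemma}\label{tangent}
If $f$ extends to the first order deformation of $C$ with class $\xi$, then
$\langle\xi,Q_{|C}\rangle=0$ for every quadric $Q$ containing $\rho$.
\end{lemma}

\begin{proof}
Trivialize the deformation on an affine cover, and let $(\theta_{ij})$ be the
resulting cocycle representing $\xi$. The extension of $f$ is given by local
sections $v_i$ of $f^*T_{\bP^1}=T_C(\rho)$ such that $df(\theta_{ij})=v_i-v_j$.
Hence $\xi$ maps to zero in $H^1(C,T_C(\rho))$. Dually, $\xi$ vanishes on
$H^0(C,\omega_C^{\otimes 2}(-\rho))$.
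\end{proof}

\begin{lemma}\label{polar}
Let $z$ be a point lying on all the quadrics containing $\rho$. Then $z\in S$
and $F_x(z)=0$. If $k\geq 2$, then $z$ is a point of $\rho$.
\end{lemma}

\begin{proof}
The quadrics containing $C$ contain $\rho$, so $z\in S$. The scheme $\rho$ is
cut on $C$ by $F_x$ where $y\neq 0$, and by $F_y$ where $x\neq 0$. By Euler's
identity $3F=xF_x+yF_y$, it is therefore the subscheme $F_x=F_y=0$ of $S$.

Since $S$ is projectively normal, all the sections of $2H$ come from quadrics.
By (\ref{classes}), it follows that $sF_x$ vanishes at $z$ for all
$s\in P_{m-2}$. As $m\geq 2$, we get $F_x(z)=0$. If $k\geq 2$, we get $F_y(z)=0$
in the same way.
\end{proof}

\begin{remark}\label{compare}
The last assertion of the lemma, with Lemma \ref{tangent}, gives the finiteness
statement \cite[Theorem 0.2]{BPZ}. That paper also obtains $\rho$ as a complete
intersection of two divisors in the classes (\ref{classes}), which it constructs
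by cohomological arguments. It identifies the first one with $F_x=0$ when $g=7$
and $k=1$.
\end{remark}

\subsection{Proof of Theorem \ref{nornc}}

Suppose that a rational normal curve $Z$ lies on all the quadrics containing
$\rho$. By Lemma \ref{polar} we have $k=1$ and $m=g-3$, the curve $Z$ lies on
$S$, and $F_x$ vanishes on $Z$.

The section $B=(y=0)\sim H-(g-3)R$ satisfies $B\cdot H=B\cdot R=1$. We have
$a_0\neq 0$ because $C$ is irreducible, so the restriction $3a_0x^2$ of $F_x$ to
$B$ is not zero. Hence the divisor of $F_x$ is
$$
Z+E\sim 2H-(g-5)R,
$$
where $E$ is effective and $B$ is not a component of $Z+E$. Intersecting with
$B$ and with $H$, and using $Z\cdot H=g-1$, we find
\begin{equation}\label{numbers}
0\leq E\cdot B\leq 7-g,\qquad 2=E\cdot H=E\cdot B+(g-3)\,E\cdot R.
\end{equation}
So far we have only used $g\geq 5$. If $g\geq 6$, the first relation gives
$E\cdot B\in\{0,1\}$. By the second, $g-3\geq 3$ divides $2$ or $1$, which is
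absurd. \qed

\section{Hyperelliptic families and rational normal curves}\label{families}

\subsection{Proof of Theorem \ref{rnc}}

Let $W=H^0(C,\omega_C)$ be the space of linear forms on $\bP^{g-1}$. Through
$\varphi^*$ we also regard $W$ as a subspace of $H^0(D,\omega_D)=P_d$, so that
every nonzero subspace of $W$ has a greatest common divisor.

An element $\xi\in T$ is a tangent vector to $\cU$ at $u$, and so it also has a
Kodaira--Spencer class $\xi_D\in H^1(D,T_D)$. The derivative of the period map
is the cup product with the Kodaira--Spencer class \cite[Chapter 10]{V}, and
$\varphi^*$ is an injective morphism of variations of Hodge structure. Hence
$\xi$ kills $\alpha\in W$ on $C$ if and only if $\xi_D$ kills $\alpha$ on $D$.
Let $G$ be the Grassmannian of $2$-dimensional subspaces of $W$. Lemma
\ref{gcd} gives:

\smallskip
\begin{itemize}
\item[$(*)$] \emph{if $\xi\in T$ kills $V\in G$, then it kills all the elements
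of $W$ which are divisible by $\gcd V$.}
\end{itemize}
\smallskip

After division by $\gcd W$, the forms of $W$ define a morphism
$\bP^1\to\bP^{g-1}$. Let $Z$ be its image. It is an irreducible nondegenerate
curve, so $\deg Z\geq g-1$. The subspaces $V\in G$ whose elements have a common
zero on $Z$ form the Chow hypersurface $X$ of $Z$. This is an irreducible
divisor of class $\cO_G(\deg Z)$; see \cite[Chapter 3, \S 2]{GKZ}.

\smallskip
\noindent\emph{The degree of $Z$.} The spaces
$$
V\cdot W=\ker\bigl(\Sym^2W\to\Sym^2(W/V)\bigr),\qquad V\in G,
$$
are the fibres of a vector bundle $\cE$ of rank $2g-1$. Since $W/V$ has
dimension $g-2$, we have $\det\Sym^2(W/V)=(\det W/V)^{\otimes(g-1)}$, and so
$\det\cE^\vee=\cO_G(g-1)$. The pairing $\langle\xi,Q_{|C}\rangle$ defines a map
$T\otimes\cO_G\to\cE^\vee$ between bundles of the same rank. Its determinant
$$
\Delta\in H^0(G,\cO_G(g-1))
$$
vanishes at $V$ exactly when some nonzero $\xi\in T$ kills $V$.

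If $V\notin X$, then $\gcd V=\gcd W$. By $(*)$, a class $\xi\in T$ killing $V$
then kills $W$, and is zero by Noether's theorem. Thus $\Delta$ has no zero
outside $X$. Its divisor is therefore $nX$, where $n\deg Z=g-1$. It follows that
$n=1$ and that $Z$ is a rational normal curve.

\smallskip
\noindent\emph{The quadrics through $Z$.} Let $z\in Z$, and let $W_z\subset W$
be the space of linear forms vanishing at $z$. Two general elements of $W_z$
span a subspace $V$ with $\gcd V=\gcd W_z$. Since $V\in X$, we have
$\Delta(V)=0$. So a nonzero $\xi\in T$ kills $V$, and by $(*)$ it kills $W_z$.
The functional $Q\mapsto\langle\xi,Q_{|C}\rangle$ on $\Sym^2W$ is nonzero by
Noether's theorem, and it vanishes on the hyperplane $W_z\cdot W$ of quadrics
through $z$. Its kernel is therefore this hyperplane. In particular $Q(z)=0$
whenever $Q_{|C}$ is orthogonal to $T$. \qed

\subsection{The proof of the main Theorem \ref{main}}\label{end}

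The locus $\cH_g$ has the stated property, with $D=C$. Suppose that
$\cY\neq\cH_g$ has it too. Since $\cH_g$ is irreducible of dimension $2g-1$, the
general curve of $\cY$ is not hyperelliptic.

The triples $(C,D,J(D)\twoheadrightarrow J(C))$ with $[C]\in\cY$ and $D$
hyperelliptic form countably many algebraic families, so one of these families
dominates $\cY$. Cutting down and shrinking its base, we obtain $\cU$, $\cC$,
$\cD$ and $\varphi$ such that $\cU\to\cY$ is dominant and generically finite
and, by generic smoothness, the hypotheses of Theorem \ref{rnc} hold at every
$u\in\cU$. Let $C$, $T$ and $Z$ be as in that theorem.

Every quadric containing $C$ contains $Z$, so $C$ is not an intersection of
quadrics. Nor is $C$ a plane quintic: in that case $Z$ would be a curve of
degree $5$ on a Veronese surface, where all curves have even degree. Hence all
the fibres of $\cC$ are trigonal.

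After a further generically finite base change and shrinking, their triple
covers fit into a morphism $\cC\to\bP^1$. By Lemma \ref{tangent}, the
restriction to $C$ of any quadric containing $\rho$ is orthogonal to $T$. So $Z$
lies on all these quadrics, which contradicts Theorem \ref{nornc}. \qed

\subsection{The case $g=5$}\label{five}

\begin{proposition}
Theorem \ref{main} also holds for $g=5$.
\end{proposition}

\begin{proof}
Subsection \ref{end} applies up to its last sentence. Since $\dim\cY=9$, it is
enough to show that the trigonal curves of genus $5$ for which the conclusion of
Theorem \ref{nornc} fails depend on at most $8$ moduli. Here $(k,m)=(1,2)$ and
$\deg a_i=i+2$. By (\ref{numbers}) we have $E\cdot H=2$ and
$E\cdot R\in\{0,1\}$, so either $E\sim H-R$ or $E\sim 2R$.

Let $E\sim H-R$. As $E$ does not contain $B$, it has an equation $x+\ell y=0$
with $\ell\in P_1$. Taking $x+\ell y$ as the new coordinate $x$, we may assume
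that $x$ divides $F_x$. Then
$$
F=a_0x^3+a_1x^2y+a_3y^3,
$$
which depends on $3+4+6=13$ parameters.

Let $E\sim 2R$. Then a quadratic binary form divides $a_0$, $a_1$ and $a_2$, and
it must be $a_0$ up to a scalar. The substitution $x\mapsto x-a_1y/(3a_0)$
brings $F$ to the form
$$
F=a_0(x^3+bxy^2)+cy^3,\qquad b\in P_2,\quad c\in P_5,
$$
which depends on $3+3+6=12$ parameters.

The $5$-dimensional group $GL_2\times\bC^*\subset GL_3$, acting on the
coordinates $t_0,t_1$ of the base and on $x$, preserves both families and does
not change the isomorphism class of $C$. The stabilizer of $F$ is finite,
because $F(t_0,t_1;x,1)=0$ is a plane quintic birational to $C$ and
$\operatorname{Aut}(C)$ is finite. So the two families have at most $8$ and $7$
moduli respectively.
\end{proof}

\end{document}
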